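# The van Kampen theorem for Legendrian contact homology from Stokes' formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harper and Sullivan proved that cutting a Legendrian submanifold of a 1-jet space along a hypersurface presents its contact homology algebra as a pushout. Their proof, and Lowell's extension of it, rest on the degeneration of holomorphic disks to gradient flow trees. We give a short proof without flow trees. We reweight the symplectic form so that the chords on one side of the cut have smaller action than all other chords, and then apply Stokes' formula. The proof works in every dimension and makes no assumption on front singularities.

## 1. The theorem

Let $N$ be an $n$-manifold without boundary, not necessarily compact. Give $J^1N=T^*N\times\mathbb R$ the contact form $dz-\lambda$, where $\lambda=y\,dx$. Let $L\subset J^1N$ be a closed, possibly disconnected, Legendrian submanifold. We assume that $L$ is *chord generic*: its projection to $T^*N$ has only transverse double points.

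The double points correspond to the Reeb chords, which freely generate the Legendrian contact differential graded algebra (DGA) $A(L)$. Each chord lies over a single point of $N$. Fix any coefficient ring $R$ over which $A(L)$ is defined, for example $\mathbb Z_2[H_1(L)]$, or $\mathbb Z[H_1(L)]$ if $L$ is spin.

Write $N=N_1\cup N_2$, where the closed domains $N_i$ meet exactly in their common boundary $h$. The hypersurface $h$ may be disconnected. Assume that no chord lies over $h$.

**Theorem.** *Let $V$ be any neighbourhood of $h$. There exist*

- *a Legendrian isotopy from $L$ to a chord generic $L'$, supported over $V$ and away from the chords of $L$,*
- *open collar thickenings $N_i'$ with $N_i\subset N_i'\subset N_i\cup V$, and*
- *a regular almost complex structure $J$ defining $A(L')$,*

*with the following property. The chords of $L'$ over $N_1'$, over $N_2'$ and over $N_1'\cap N_2'$ generate sub-DGAs $A_1$, $A_2$ and $A_3$, and the inclusions*

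$$
\begin{array}{ccc}
A_3&\longrightarrow&A_1\\
\downarrow&&\downarrow\\
A_2&\longrightarrow&A(L')
\end{array}
$$

*form a pushout square of DGAs over $R$.*

The old chords are untouched, so $A(L)$ is a graded subalgebra of $A(L')$. By isotopy invariance, the two DGAs are stable tame isomorphic.

### Previous results

Sivek [Siv] proved a combinatorial van Kampen theorem for knots in $\mathbb R^3$.

Harper and Sullivan [HS, Theorem 1.1] proved the theorem above for generic $h$, when $n\le2$ or the front has only cusp-edge singularities. They pinch the front along $h$, modify it near the cusp edges, and show that gradient flow trees cannot cross the pinch. Their almost complex structure, and the passage from trees to disks, come from the main theorem of Ekholm's 140-page paper [E]. That theorem is also the source of their hypotheses.

Lowell [L, Theorem 1.1] extended the result to generic fronts in all dimensions, provided $h$ avoids the codimension-two front singularities. His proof establishes a local version of the convergence of disks to flow trees.

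In a different setting, Asplund–Ekholm [AE] and Asplund [A] proved pushout and descent theorems for Legendrian attaching spheres of Weinstein manifolds.

### What is new

The contribution is the proof. Beyond the construction of the DGA and elementary differential and symplectic topology, it uses only Stokes' formula and the monotonicity lemma. It needs no flow trees, no limit of holomorphic disks and no local analysis of fronts. As a result, all hypotheses on front singularities disappear.

The complete proof is in Section 3. Section 4 adds short proofs of disk confinement and of two complements stated without proof in [HS].

Several ideas are borrowed. Pinching the front comes from [HS], and goes back to Fuchs's splashes [F] and Sabloff's dips [Sa]. Viewing a flaring front as a Lagrangian cylinder in a symplectization is standard; see [EHK]. The positivity in Step 2 is the computation behind Hofer's energy [H]. Our use of it is a smoothed form of the "no escape" lemma of Abouzaid and Seidel [AS, Lemma 7.2]. We do not invoke any result from these papers.

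## 2. Standard facts

Put $\omega=-d\lambda$, and let $\Pi:J^1N\to T^*N$ be the projection. All almost complex structures are $\omega$-compatible. They can be extended and patched together, because the compatible structures on a symplectic vector space form a contractible set. A chord $c$ has endpoints $c^\pm$ and length $\ell(c)=z(c^+)-z(c^-)>0$.

**The DGA** [EES, Theorem 1.1 and Proposition 2.3(1)]. Call $J$ *admissible* if:

- it has finite geometry at infinity in the sense of [EES, Definition 2.1], and
- near each double point it is standard in coordinates in which both sheets of $\Pi(L)$ are real analytic.

About the first condition we need only that some $J_\infty$ on $T^*N$ satisfies it, and that it survives compactly supported changes.

A dense set of admissible $J$ are *regular*. For these, $\partial a$ is a sum of words $b_1\cdots b_m$, with coefficients counting rigid $J$-holomorphic disks. The disks have finite area, boundary lifting to $L$, one positive puncture at $a$, and negative punctures at $b_1,\dots,b_m$. The stable tame isomorphism class of the DGA is independent of $J$ and invariant under Legendrian isotopy. Below, a *disk* means any such disk, rigid or not.

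**Stokes' formula.** Let $\beta$ be a 1-form on $T^*N$ whose pullback to $L$ is $dg$. Write $[g]_c=g(c^+)-g(c^-)$. Every disk $u$ satisfies

$$
-\int u^*d\beta=[g]_a-\sum_j[g]_{b_j}.\tag{1}
$$

To see this, cut off the punctures along arcs whose images have length tending to zero; finite area provides such arcs. Along the boundary, $g$ jumps by $[g]_a$ at the positive puncture and by $-[g]_{b_j}$ at the negative ones, so Stokes' theorem gives (1). Taking $\beta=\lambda$ and $g=z$ shows that $u$ has area at most $\ell(a)$.

**Monotonicity** [Sik, Proposition 4.3.1]. Fix $J_0$, a compact set $S$, and a compact neighbourhood $U$ of $S$. There is $\hbar>0$ such that, for all $J$ sufficiently $C^0$-close to $J_0$ on $U$, every nonconstant compact connected $J$-holomorphic curve that meets $S$ and has its boundary outside $U$ has area at least $\hbar$ in $U$.

## 3. Proof of the theorem

### Step 1. Make the front flare on both sides of $h$

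Choose a closed collar of $h$ in $V$ with no chords over it. Give it coordinates $(t,s)$, where $s\in h$ and $t\le 0$ on $N_1$. Let $(p,\eta)$ be the dual fibre coordinates. The contact form is $\alpha_h-p\,dt$, where $\alpha_h=dz-\eta\,ds$ is the contact form of $J^1h$.

Call a level $t_0$ *good* if it is a regular value of $t|_L$ and forgetting $p$ embeds $L\cap\{t=t_0\}$ in $J^1h$.

*Almost every level is good.* At a regular value, forgetting $p$ is an immersion. Indeed, if $\partial_p$ were tangent to $L$, then $dt=-\omega(\partial_p,\cdot)$ would vanish on that tangent space.

For injectivity, cover $L$ by finitely many pieces given by local generating families,

$$
\{(x,\partial_xF_j,F_j):\partial_eF_j(x,e)=0\}
$$

(see [AGV, Chapters 19–20]). Suppose two points of $L$ differ only in $p$. Then some $G=F_j(x,e)-F_k(x,e')$ has a zero at which $dG$ is a nonzero multiple of $dt$. This is a critical point of $t$ on the manifold $\{G=0,\ dG\neq0\}$. Sard's theorem, applied to $t$ on $L$ and on these manifolds, proves the claim.

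Slide a good level to $t=0$ by an isotopy of $N$ supported in the collar, carrying $L$ along. Goodness is an open condition because $L$ is compact. After shrinking the collar and rescaling $t$, we may therefore assume that the collar is $[-3,3]\times h$ and that all its levels are good.

Over the collar, $L$ is now the *trace* of an isotopy of Legendrian embeddings $\iota_t:\Lambda\to J^1h$. That is, it consists of the points $(t,p,\iota_t(w))$ with $p=\alpha_h(\partial_t\iota_t(w))$. Conversely, the trace of any Legendrian isotopy is an embedded Legendrian.

Choose smooth functions $\tau:[-3,3]\to[-3,3]$ and $f:[-3,3]\to\mathbb R$ such that:

- $\tau(t)=t$ and $f(t)=0$ near $\pm3$;
- $\tau=0$ on $[-2,2]$;
- $f$ is even, and $f'=1$ on $[1,2]$.

Replace $\iota_t$ by $e^{f(t)}\cdot\iota_{\tau(t)}$, where $\rho\cdot(s,\eta,z)=(s,\rho\eta,\rho z)$. Call the resulting Legendrian $L'$. Linear interpolation from $(\mathrm{id},0)$ to $(\tau,f)$ gives a Legendrian isotopy from $L$ to $L'$ supported over the collar.

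For $|t|\le2$, the trace formula gives $p=f'(t)z$ on $L'$. On the two bands

$$
B=\{1\le|t|\le2\}
$$

use the coordinate $r=|t|$ and its dual $q=\operatorname{sign}(t)\,p$. Then

$$
z=q\quad\text{on }L'\text{ over }B.\tag{2}
$$

In particular, no chord lies over $B$. A small perturbation near the new chords, away from $B$, makes $L'$ chord generic and preserves (2). Put $N_i'=N_i\cup\{|t|<2\}$.

### Step 2. Reweight the action

We may assume that $L'$ has chords. Let $\ell_{\min}$ and $\ell_{\max}$ be their extreme lengths, and fix $M>\ell_{\max}/\ell_{\min}$. For $i=1,2$, choose a smooth function $\chi_i:N\to[1,M]$ that

- equals $1$ on $N_i\cup\{|t|\le1\}$,
- equals $M$ outside $N_i\cup\{|t|<3/2\}$, and
- is a nondecreasing function of $r$ in between.

Thus $d\chi_i=\kappa_i\,dr$, with $\kappa_i\ge0$ supported in $B$. Also, $\chi_i=1$ at the chords over $N_i'$, and $\chi_i=M$ at all other chords.

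Define forms on $T^*N$ by

$$
\lambda_i=\chi_i\lambda+q\,d\chi_i,\qquad \omega_i=-d\lambda_i.
$$

By (2), the pullback of $\lambda_i$ to $L'$ is $\chi_i\,dz+z\,d\chi_i=d(\chi_iz)$. So (1) gives, for every disk,

$$
\int u^*\omega_i=\chi_i(a)\ell(a)-\sum_j\chi_i(b_j)\ell(b_j).\tag{3}
$$

We want a $J$ for which the left side is nonnegative. Over $B$, put $\theta=dq-\lambda$ and $\xi=\ker dr\cap\ker\theta$. Differentiating $\lambda_i$ gives

$$
\omega_i=\chi_i\,\omega+\kappa_i\,dr\wedge\theta.
$$

The vector $\partial_q$ spans the kernel of $\omega|_{\ker dr}$, and $\theta(\partial_q)=1$. Hence $\xi$ is symplectic, and its symplectic complement $\xi^\omega$ is a plane containing $\partial_q$. The form $dr\wedge\theta$ has kernel $\xi$. It agrees with $\omega$ on the plane $\xi^\omega$, since both forms contract with $\partial_q$ to give $-dr$.

If $J$ preserves $\xi$, it also preserves $\xi^\omega$. Writing $v'$ for the $\xi^\omega$-component of $v$, we then have $(dr\wedge\theta)(v,Jv)=\omega(v',Jv')\ge0$. Therefore

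$$
\omega_i(v,Jv)\ge\chi_i\,\omega(v,Jv)\qquad(i=1,2).\tag{4}
$$

Away from $B$, this inequality holds for every $J$.

### Step 3. Choose a regular $J$

We first confine all disks to a compact set, on which positivity survives a small perturbation of $J$.

Choose any $J_0$ that preserves $\xi$ over $B$. Let $Z$ be the compact set of zero covectors over the projection of $L'$ to $N$. Choose a compact neighbourhood $D$ of $Z$ in $T^*N$, and a compact neighbourhood $U$ of $\partial D$ disjoint from $Z$. Let $\hbar$ be the monotonicity constant for $(J_0,\partial D,U)$.

The dilation $(x,y)\mapsto(x,\rho y)$ multiplies $\omega$ and $\theta$ by $\rho$. It therefore preserves $\xi$ and multiplies areas by $\rho$. Replace $J_0$, $D$ and $U$ by their images under a large dilation, leaving $L'$ unchanged. Then

$$
\Pi(L')\subset D\setminus U\qquad\text{and}\qquad\hbar>\ell_{\max}.
$$

Next make $J_0$ admissible. Change it outside $D\cup U$ so that it equals $J_\infty$ outside a compact set. Near each double point, make it standard in Darboux coordinates in which the two sheets are $\mathbb R^n$ and $i\mathbb R^n$. The double points lie neither in $U$ nor over $B$. So $\hbar$ is unchanged, and (4) still holds for $J_0$ on $D$.

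Now take a regular $J$ sufficiently close to $J_0$ on $D\cup U$. Every $J$-holomorphic disk has area at most $\ell_{\max}<\hbar$. It therefore misses $\partial D$ and lies in $D$. By (4) and compactness, $\omega_i(v,Jv)\ge\frac12\chi_i\,\omega(v,Jv)$ on $D$. Hence every disk satisfies

$$
\int u^*\omega_i\ \ge\ \tfrac12\int u^*(\chi_i\omega)\ \ge\ 0\qquad(i=1,2).\tag{5}
$$

### Step 4. Conclude

Suppose a disk has its positive puncture $a$ over $N_i'$ and a negative puncture $b$ that is not over $N_i'$. Then (3) and (5) give

$$
0\le\ell(a)-M\ell(b)\le\ell_{\max}-M\ell_{\min}<0,
$$

a contradiction. So $A_1$ and $A_2$ are sub-DGAs, and so is $A_3=A_1\cap A_2$.

Let $\Phi_i:A_i\to E$, for $i=1,2$, be DGA maps that agree on $A_3$. Every generator of $A(L')$ belongs to $A_1$ or $A_2$, and those belonging to both lie in $A_3$. By freeness, there is a unique graded algebra map $\Phi:A(L')\to E$ extending $\Phi_1$ and $\Phi_2$. For a generator $a\in A_i$ we have $\partial a\in A_i$, so

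$$
\Phi(\partial a)=\Phi_i(\partial a)=\partial\Phi(a).
$$

By the Leibniz rule, $\Phi$ is a DGA map. The square is therefore a pushout. ∎

The argument shows that the unwanted moduli spaces are empty. This is why signs, gradings and coefficients play no role.

## 4. Complements

Nothing in this section is needed for the theorem.

### 4.1. The disks themselves are confined

In Lowell's formulation, the differential of each piece counts only disks lying over that piece. Our construction gives this too.

*If $M$ is large enough, every disk with positive puncture over $N_i'$ lies entirely over $N_i'$.*

*Proof.* Monotonicity also holds for curves whose boundary passes through the given neighbourhood along a fixed embedded Lagrangian [Sik, Proposition 4.7.2]. Apply it to the part $S$ of $D$ over $\partial N_i'$. Use a neighbourhood of $S$ that contains no double point and lies over the region where $\chi_i=M$. The resulting constant $\hbar'$ is independent of $M$, because $J_0$, $D$ and this neighbourhood can be chosen before $M$.

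Choose $M>2\ell_{\max}/\hbar'$, and then choose $J$. A disk that has its positive puncture over $N_i'$ and leaves that region must meet $S$. Then (3) and (5) give $M\hbar'/2\le\ell_{\max}$, a contradiction. ∎

### 4.2. Several pieces

Suppose disjoint hypersurfaces cut $N$ into finitely many pieces $N_i$. Perform Step 1 in disjoint collars, and choose one weight $\chi_i$ for each piece. The distribution $\xi$ does not depend on the weight, so one $J$ satisfies (5) for all $i$.

Thus the chords over any union of thickened pieces generate a sub-DGA, and Step 4 applies to any two such unions that cover $N$. For three consecutive pieces $N_1,N_3,N_2$, the unions $N_1'\cup N_3'$ and $N_2'\cup N_3'$ give [HS, Theorem 3.1].

### 4.3. The new chords

The following gives the control described in [HS, Remark 3.2], with no extra chords at cusp edges. Call a chord *nondegenerate* if its two sheets have transverse Lagrangian projections.

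*Suppose the level $t=0$ is good and the chords of the slice $\iota_0(\Lambda)\subset J^1h$ are nondegenerate. Then $L'$ can be chosen with exactly two new chords for each chord $c$ of the slice. They are a minimum $\check c$ and a maximum $\hat c$ of length in the $t$-direction. The chords $\check c$ lie over $h$ and are exactly the generators of $A_3$.*

*Proof.* Use a thin collar, so that the unscaled collar coordinate is $\varepsilon t$. The chords of the slices of $L$ then form smooth families, one for each $c$, with lengths $\exp\phi_c(\varepsilon t)$.

In any trace, the derivative of length along such a family is $p(c^+)-p(c^-)$. So the chords of the trace are the critical points of these lengths, and they are nondegenerate exactly when the critical points are. Since $L$ has no chords over the collar, $\phi_c'\ne0$. The new chords of $L'$ are the critical points of

$$
f(t)+\phi_c(\varepsilon\tau(t)).
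$$

In Step 1, take $\tau$ odd, with $\tau'>0$ on $(2,3]$ and $\tau'=e^{-1/(t-2)}$ on $(2,5/2]$. Take $f''(0)>0$, with $f'$ positive on $(0,5/2)$, nonincreasing on $[2,3]$, and zero on $[5/2,3]$.

On $[-2,2]$, the only critical point is the nondegenerate minimum at $0$. For $t>2$, the critical point equation is

$$
f'(t)/\tau'(t)=-\varepsilon\,\phi_c'(\varepsilon\tau(t)).
$$

On $(2,5/2)$, the left side decreases from $+\infty$ to $0$ with logarithmic derivative at most $-4$, and afterwards it vanishes. If $\phi_c'>0$, there is no solution. If $\phi_c'<0$, the right side is positive with logarithmic derivative $O(\varepsilon)$. For small $\varepsilon$ there is then exactly one solution, a nondegenerate maximum.

For $t<-2$, the two cases are exchanged. Nondegenerate chords persist under the final small perturbation in Step 1, which we may choose to keep each $\check c$ over $h$ when $n\ge2$. (For $n=1$, separating a multiple point may move these chords slightly off $h$, within $\{|t|<1\}$.) ∎

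## References

[A] J. Asplund, *Simplicial descent for Chekanov–Eliashberg dg-algebras*, arXiv:2112.01915.

[AE] J. Asplund and T. Ekholm, *Chekanov–Eliashberg dg-algebras for singular Legendrians*, arXiv:2102.04858.

[AGV] V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. I, Birkhäuser, 1985.

[AS] M. Abouzaid and P. Seidel, *An open string analogue of Viterbo functoriality*, Geom. Topol. 14 (2010), 627–718.

[E] T. Ekholm, *Morse flow trees and Legendrian contact homology in 1-jet spaces*, Geom. Topol. 11 (2007), 1083–1224.

[EES] T. Ekholm, J. Etnyre and M. Sullivan, *Legendrian contact homology in $P\times\mathbb R$*, Trans. Amer. Math. Soc. 359 (2007), 3301–3335.

[EHK] T. Ekholm, K. Honda and T. Kálmán, *Legendrian knots and exact Lagrangian cobordisms*, J. Eur. Math. Soc. 18 (2016), 2627–2689.

[F] D. Fuchs, *Chekanov–Eliashberg invariant of Legendrian knots: existence of augmentations*, J. Geom. Phys. 47 (2003), 43–65.

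[H] H. Hofer, *Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three*, Invent. Math. 114 (1993), 515–563.

[HS] J. G. Harper and M. G. Sullivan, *A bordered Legendrian contact algebra*, J. Symplectic Geom. 12 (2014), 237–255; arXiv:1204.1962.

[L] M. Lowell, *A Seifert–van Kampen theorem for Legendrian submanifolds and exact Lagrangian cobordisms*, arXiv:1511.03375.

[Sa] J. Sabloff, *Augmentations and rulings of Legendrian knots*, Int. Math. Res. Not. (2005), 1157–1180.

[Sik] J.-C. Sikorav, *Some properties of holomorphic curves in almost complex manifolds*, in *Holomorphic Curves in Symplectic Geometry*, Progr. Math. 117, Birkhäuser, 1994, 165–189.

[Siv] S. Sivek, *A bordered Chekanov–Eliashberg algebra*, J. Topol. 4 (2011), 73–104.
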